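\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,slashed,cite}
\newcommand{\be}{\begin{equation}}
\newcommand{\ee}{\end{equation}}
\newcommand{\ol}{\overline}
\newcommand{\av}[1]{\langle #1\rangle}

\begin{document}
\title{Limits on damping in $\ol{p}-p$ and $\ell-p$ collisions at high
transverse momentum: the least possible excess of $Z^0(W^\pm)$ and scalar jets.}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A spin-zero quantum $J_0$ with a pointlike coupling to light quarks is produced
together with a longitudinal $Z^0(W^\pm)$ with a cross section that does not fall
with energy. We derive sharp lower bounds on what remains of this cross section
when heavier states damp it. We assume standard analyticity, and neglect $m_Z$ and
loops of light particles. If the heavy states begin at a mass $M$, a geometric mean
of the cross sections for $\ol{q}q\to ZJ_0$ and its crossed reactions, taken
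entirely at energies above $M$ and at $p_T\ge M/2$, is at least the pointlike value.
The number $M/2$ cannot be increased. At larger $p_T$, damping by resonances is
limited by an explicit function of their masses alone. Renormalizable models attain
the bounds.
\end{abstract}

This paper determines how much of a known high-energy effect survives when the
dynamics behind it is not specified. Barshay and Kreyerhoff \cite{BK} found that the
axial-vector coupling of the $Z^0$, combined with the coupling $g_0$ of a spin-zero,
jet-generating quantum $J_0$ to quarks, gives a constant cross section for
$\ol{q}+q\to Z+J_0$ at high energy. They treated the vertex as pointlike. They
remarked that damping must set in eventually, and modelled it with a decreasing
coupling. We replace the pointlike result by two inequalities, eqs.~(\ref{I}) and
(\ref{II}) below, which hold at and above the masses of the states that do the
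damping. The problem stands at present as follows.
\begin{itemize}
\item[(1)] The constant term describes the emission of a Goldstone boson \cite{ET}.
Growth of this kind signals further particles \cite{BMP}. Partial-wave unitarity,
applied to the corresponding dimension-five operator, limits the energy up to which
the pointlike amplitude can hold \cite{DKN,ALP}. It gives no minimum for the cross
section.
\item[(2)] Beyond the mass $M$ of the further particles, predictions come from
particular models. Model-independent collider analyses of contact interactions
discard the signal there \cite{RWZ}, or allow nuisance parameters to cancel it
\cite{nuis}.
\item[(3)] The general lower bounds on wide-angle scattering are of the
Cerulus--Martin type \cite{CM,HZ}. They concern elastic amplitudes at asymptotic
energies, and are not normalized to a measured coupling. Lower bounds at finite
energy are known for the forward elastic amplitude \cite{Vernov}.
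\item[(4)] Crossing-symmetric dispersion relations \cite{AK,SZ} give two-sided
bounds on the elastic amplitude of identical scalars \cite{HSZ}. These rest on a
positive absorptive part, which an inelastic reaction such as ours does not have.
\end{itemize}
The bounds below apply in the physical region, at finite energy and wide angle. They
use no positivity and contain no undetermined constant.

We begin with the amplitude for $q(p_1)+\ol{q}(p_2)\to Z(k)+J_0$. Let $J_0$ be a real
color octet of mass $m$, with the on-shell couplings
\be
-{\cal L}=g_0J_0^a\,\ol{q}T^aq+\frac{m_Z}{v}Z_\mu\,\ol{q}\gamma^\mu(g_V-g_A\gamma_5)q ,
\qquad v^{-2}=\sqrt2G_F .
\ee
In the standard model $|g_A|=\frac12$. Throughout, the quarks are massless, and we
keep the leading term for $p_T\gg m_Z$. That is, $m_Z\to0$ at fixed $v$, and the $Z$
is longitudinal, with polarization $k^\mu/m_Z$ \cite{ET}. The invariants
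\be
s_1=(p_1+p_2)^2-m^2,\qquad s_2=(p_1-k)^2,\qquad s_3=(p_2-k)^2
\ee
then add to zero. The most general amplitude is
\be
{\cal M}=T^a\,\ol{v}(p_2)\left[F_RP_R-F_LP_L+\slashed{k}\,(B_RP_R+B_LP_L)\right]u(p_1),
\label{amp}
\ee
with $P_{R,L}=\frac12(1\pm\gamma_5)$. By crossing, it describes three reactions:
$\ol{q}q\to ZJ_0$ (channel 1, $s_1>0$), $Zq\to J_0q$ (channel 2, $s_2>0$), and
$Z\ol{q}\to J_0\ol{q}$ (channel 3, $s_3>0$).

For a pointlike vertex there are only the two quark-exchange diagrams. With
$\Gamma=g_V-g_A\gamma_5$, the Dirac equation reduces their sum to
\be
\frac{g_0}{v}\,\ol{v}\left[\frac{\slashed{p}_1-\slashed{k}}{s_2}\,\slashed{k}\Gamma
+\slashed{k}\Gamma\,\frac{\slashed{k}-\slashed{p}_2}{s_3}\right]u
=\frac{g_0}{v}\,\ol{v}\left[-(g_V-g_A\gamma_5)+(g_V+g_A\gamma_5)\right]u .
\label{born}
\ee
Thus $F_L=F_R=c\equiv2g_Ag_0/v$ and $B_{L,R}=0$. With $y$ the cosine of the
center-of-mass angle, the annihilation cross section per flavor
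is\footnote{The constant term in eq.~(1) of ref.~\cite{BK}, taken per flavor, is
twice our $\sigma_0$. Our bounds on the ratio $R$ do not depend on this
normalization.}
\be
\frac{d\sigma}{dy}=\sigma_0\,\frac{s_1}{s_1+m^2},\qquad \sigma_0=\frac{c^2}{144\pi}.
\label{plateau}
\ee
This is the effect found in ref.~\cite{BK}.

Now allow any additional dynamics, subject to the following assumptions.
\begin{itemize}
\item[(a)] The quark exchanges are the only singular terms at $s_k=0$.
(A $ZJ_0J_0$ vertex vanishes on shell by Bose symmetry.) The functions $F_{L,R}$ are
analytic apart from simple poles at $s_k=M_i^2>0$, finitely many in any bounded
range, and cuts along real half-lines of $s_k$ which begin at positive values. They
are continuous up to either side of a cut, except at isolated energies. For $k=1$,
$M_i^2$ is a squared mass less $m^2$.
\item[(b)] Hermitian analyticity \cite{Olive} and $CPT$ hold. In terms of
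\be
F=F_L(s_1,s_2,s_3)/c,\qquad \ol{F}=F_R(s_1,s_3,s_2)/c,
\ee
they state that $\ol{F}(s_k)=F(s_k^*)^*$. We do not assume $CP$ invariance.
\end{itemize}
Assumption (a) leaves out loops of light particles, hence QCD radiative corrections
and resonance widths. It places no limit on the number, spins or couplings of the
heavy states.

The heavy states cannot change the amplitude at $s_k=0$. This is Adler's
soft-emission argument \cite{Adler}. Before contracting with $k_\mu$, subtract the two
quark exchanges, evaluated with the on-shell couplings. The chirality-changing part of
the remainder is a combination of $p_1^\mu$, $p_2^\mu$, $k^\mu$ and
$\sigma^{\mu\nu}k_\nu$ with regular coefficients. Contraction with $k_\mu$ turns it
into multiples of $s_2$ and $s_3$. Only eq.~(\ref{born}) survives at the origin, and
\be
F(0,0,0)=\ol{F}(0,0,0)=1 .
\label{soft}
\ee

Let $R$ be the ratio of the true differential cross section to the pointlike one,
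for unpolarized quarks. We write $R_k$ for its value in channel $k$. The four terms
of eq.~(\ref{amp}) belong to different quark helicities and do not interfere. Hence
$R\ge(|F_L|^2+|F_R|^2)/2c^2\ge|F_LF_R|/c^2$. For any average over physical points
which is symmetric under $s_2\leftrightarrow s_3$, it follows that
\be
\av{\ln R}\ \ge\ \av{\ln|F|}+\av{\ln|\ol{F}|}.
\label{avg}
\ee
By (b), $F$ and $\ol{F}$ have the same poles, and $|F\ol{F}|$ is the same on the two
sides of a cut. Either side may therefore be used on the right of eq.~(\ref{avg}).
Sums and products over $i$ below run over the poles of $F$.

Our first result concerns $\ol{p}-p$ collisions alone. Suppose that finitely many
particles are exchanged at tree level, possibly together with contact terms. Then $F$
is a polynomial divided by the product of its pole factors. Let it grow no faster
than $|s_1|^j$, with $j\ge0$ an integer, at fixed $s_2$ and at fixed $s_3$. In a
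renormalizable theory $j=0$, since only spins $0$ and $\frac12$ contribute to $F$,
with constant residues. Consider the points
\be
s_1=\frac{4p^2}{1-y^2},\qquad s_2=-\frac{2p^2}{1+y},\qquad s_3=-\frac{2p^2}{1-y}.
\label{conic}
\ee
They have $p_T^2=p^2s_1/(s_1+m^2)$, so that $p$ is the transverse momentum when $m$
is negligible. For \underline{every} $p>0$, and every angular acceptance
$|y|\le y_0\le1$, we have
\be
\frac1\pi\int_0^\pi d\phi\,\ln R_1(p,\,y=y_0\cos\phi)\ \ge\ \ln D,
\qquad D=\zeta(1)^{4j}\prod_i\zeta(y_i)^2 .
\label{I}
\ee
Here $\zeta(w)=|\xi|$, where $w=\frac12y_0(\xi+\xi^{-1})$ and $|\xi|\le1$. A fermion,
that is a pole in $s_2$ or $s_3$, contributes one point $y_i=\mp(1+2p^2/M_i^2)$. A
boson, that is a pole in $s_1$, contributes the two points
$y_i=\pm(1-4p^2/M_i^2)^{1/2}$. No coupling of the heavy particles enters.

To prove eq.~(\ref{I}), continue eq.~(\ref{conic}) to complex $y$. The point
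$y=\infty$ is $s_k=0$. Thus $F$ is a rational function of $y$ which equals $1$ at
infinity, by eq.~(\ref{soft}). It has the form $\prod_l(y-w_l)/\prod_l(y-w'_l)$, with
equally many zeros $w_l$ and poles $w_l'$. The poles are among the $y_i$ and the
points $\pm1$, each of the latter counted at most $j$ times. Now
\be
y_0\cos\phi-w=-\frac{y_0}{2\xi}\,(1-\xi e^{i\phi})(1-\xi e^{-i\phi}),
\ee
and $\ln|1-\xi e^{i\phi}|$ has zero mean over a period when $|\xi|\le1$. Therefore
$\av{\ln|y_0\cos\phi-w|}=\ln(y_0/2)-\ln\zeta(w)$, and
\be
\av{\ln|F|}=\sum_l\ln\zeta(w'_l)-\sum_l\ln\zeta(w_l)\ \ge\ \tfrac12\ln D,
\label{zeros}
\ee
because $\zeta\le1$. The same holds for $\ol{F}$, and eq.~(\ref{avg}) completes the
proof.

For full acceptance, $y_0=1$, the average is simply over the scattering angle. Since
then $\zeta(1)=1$, the spins drop out as well as the couplings:
\be
D=\prod_{\rm fermions}\left(\frac{\sqrt{M_i^2+p^2}-p}{\sqrt{M_i^2+p^2}+p}\right)^{2}
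\prod_{\substack{\rm bosons\\ M_i<2p}}\left(\frac{M_i}{2p+\sqrt{4p^2-M_i^2}}\right)^{4}.
\label{D}
\ee
Bosons heavier than $2p$ cause no damping of this mean, although the average extends
to energies far above their masses.

A minimum for the observable $p_T$ distribution follows. Neglect $m$, let $S$ be the
squared collider energy, and let $\Omega(\tau)=\tau\,dL/d\tau$, where $dL/d\tau$ is
the $\ol{q}-q$ luminosity. With $\tau=4p_T^2/[S(1-y^2)]$ and $y_0^2<1-4p_T^2/S$, each
flavor contributes
\be
\frac{d\sigma_{J_0Z}}{dp_T}\ \ge\ \frac{2\sigma_0}{p_T}\int_{-y_0}^{y_0}dy\,\Omega R_1
\ \ge\ \frac{\pi y_0\sigma_0}{p_T}\,D\,e^{\av{\ln\Omega}} .
\label{had}
\ee
In the second step we wrote the integral as $\pi y_0\av{\Omega R_1\sin\phi}$, bounded
the arithmetic mean by the geometric mean, and used $\av{\ln\sin\phi}=-\ln2$. For the
illustrative $u\ol{u}$ luminosity of ref.~\cite{BK}, $\Omega=2e^{-10\sqrt\tau}$, the
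last factor is $2\exp[-40K(y_0)p_T/(\pi\sqrt S)]$, where $K$ is the complete elliptic
integral of the first kind with modulus $y_0$. As an example, take $p_T=300$~GeV,
$y_0=0.8$, and one heavy quark of mass 1~TeV. Then $|y_i|=1.18$ and $D\simeq0.15$.
Through eq.~(\ref{had}), an upper limit on the rate becomes an upper limit on $g_0$
for all theories with the given masses and $j$.

Some knowledge of the spectrum is unavoidable in a bound on annihilation alone. A
product of many factors $[(1-s_2/M_i^2)(1-s_3/M_i^2)]^{-1}$, with similar masses,
makes $R_1$ as small as one likes at a given $p_T$. We are thus led to include
channels 2 and 3. They occur in $\ell-p$ collisions, when the lepton radiates a
longitudinal boson of virtuality of order $m_Z^2$ \cite{Dawson}.\footnote{This is a
different region from the one of large lepton momentum transfer discussed in
ref.~\cite{BK}, about which we make no statement.} With all three channels we can
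admit infinitely many states, and a continuum.

Choose a scale $\Lambda$ and angles $0<A_1<\pi$, $A_2=A_3=\frac12(\pi-A_1)$. Put
$\mu_k^2=\Lambda^2\cot(A_k/2)$. Any two positive numbers $\mu_1$ and $\mu_2=\mu_3$ are
obtained in this way. With $\psi_1=0$ and $\psi_2=-\psi_3=A_1+A_2$, define
\be
s_k(z)=\frac{\Lambda^2\sin A_k}{\frac12(z_k+z_k^{-1})-\cos A_k},
\qquad z_k=ze^{-i\psi_k},\qquad |z|\le1 .
\label{disc}
\ee
For equal angles this is the curve of Auberson and Khuri \cite{AK}. We require
$m^2\le\Lambda^2\tan(A_1/2)$, and that no cut in $s_k$ begins below $\mu_k^2$. Poles
may lie anywhere. We also need a mild condition on growth.
\begin{itemize}
\item[(c)] On the curve (\ref{disc}), $F$ and $\ol{F}$ obey dispersion relations with
finitely many subtractions. Precisely, let $a_i$ be the poles in $|z|<1$. There is a
polynomial $Q=\prod_i(z-a_i)\prod_l(z-b_l)$, with $|b_l|=1$, such that $QF$ and
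$Q\ol{F}$ have the form $\int d\nu(\varphi)/(1-ze^{-i\varphi})$, with $\nu$ a finite
complex measure.
\end{itemize}
The number of subtractions plays no role. Condition (c) holds whenever $F$, multiplied
by finitely many pole factors, is bounded by a power of the invariants. In that case
$Q$ can be chosen to make $QF$ bounded, and a bounded analytic function is the Cauchy
integral of its boundary values.

Our second result is that the points $z=e^{i\varphi}$ are physical, and that
\be
\frac1{2\pi}\int_{-\pi}^{\pi}d\varphi\,\ln R\ \ge\ 2\sum_{M_i<\mu_k}\ln r_i .
\label{II}
\ee
Here $k$ is the channel of the pole $i$, and $r_i$ is the root in $(0,1)$ of
\be
\tfrac12\left(r_i+r_i^{-1}\right)=\cos A_k+(1-\cos A_k)\,\mu_k^2/M_i^2 .
\label{ri}
\ee
The proof has three steps.
\begin{itemize}
\item[(1)] On the unit circle,
\be
s_k=\frac{\Lambda^2}{2}\left[\cot\frac{\varphi-\psi_k+A_k}{2}
-\cot\frac{\varphi-\psi_k-A_k}{2}\right].
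\ee
The three arcs $|\varphi-\psi_k|<A_k$ join end to end and fill the circle. The
cotangents therefore cancel in pairs, and $s_1+s_2+s_3=0$ for all $z$. By
eq.~(\ref{disc}), $s_k\ge\mu_k^2$ on arc $k$, and $s_k\le-\Lambda^2\tan(A_k/2)$ on the
other two. The physical region of channel 1 is $s_2,s_3\le0$. That of channel 2 is
$s_3\le0$, $s_1\le-m^2$, and likewise for channel 3. Hence arc $k$ lies in the physical
region of channel $k$. The reflection $\varphi\to-\varphi$ exchanges $s_2$ and $s_3$,
so eq.~(\ref{avg}) applies.
\item[(2)] In the open disc, $s_k$ is finite, and it is real only when $z_k$ is real.
It is negative for $-1<z_k<0$, and it rises from $0$ to $\mu_k^2$ as $z_k$ goes from
$0$ to $1$. The disc therefore meets no cut. It meets each pole with $M_i<\mu_k$ once,
at $a_i=r_ie^{i\psi_k}$, and meets no other pole. Its center is the point $s_k=0$,
where $F=\ol{F}=1$.
\item[(3)] A Cauchy integral $h$ of a finite measure belongs to the Hardy class $H^p$
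for every $p<1$. Any function in such a class obeys Jensen's inequality,
$\ln|h(0)|\le\frac1{2\pi}\int d\varphi\ln|h(e^{i\varphi})|$
(ref.~\cite{Duren}, chapters 2 and 3). Take $h=QF$. Each factor of $Q$ has zero mean
logarithm on the circle, while $|h(0)|=\prod_ir_i$. Thus
$\av{\ln|F|}\ge\sum_i\ln r_i$. The same holds for $\ol{F}$, and eq.~(\ref{avg}) gives
eq.~(\ref{II}).
\end{itemize}

The content of eq.~(\ref{II}) is seen most easily for $A_k=\pi/3$, $\mu_k=\mu$ and
negligible $m$. On arc $k$ the cosine of the scattering angle is
$y=\pm\sqrt3\tan\frac12(\varphi-\psi_k)$, and
\be
s_k=\frac{\mu^2}{3}\,\frac{3+y^2}{1-y^2},\qquad p_T^2=\frac{\mu^2}{12}\,(3+y^2).
\ee
All three reactions are sampled in the narrow band $\mu/2\le p_T<\mu/\sqrt3$, and
\be
\frac{\sqrt3}{\pi}\int_{-1}^{1}\frac{dy}{3+y^2}\,\ln\left(R_1R_2R_3\right)
\ \ge\ 2\sum_{M_i<\mu}\ln r_i,
\qquad \frac{M_i^2}{\mu^2}=\frac{r_i}{1-r_i+r_i^2}.
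\label{sym}
\ee
We note three consequences.
\begin{itemize}
\item[(1)] Let $M$ be the lowest mass in any channel, whether of a pole or of a
continuum. For $\mu\le M$ the right-hand side is \underline{zero}. At $\mu=M$ every
point in the integral has energy at least $M$, where the pointlike description has
ceased to apply. The geometric mean is nevertheless at least the pointlike value. If
annihilation is reduced in the mean by a factor $X$, then $Zq$ and $Z\ol{q}$ scattering
together are enhanced in the mean by at least $\sqrt X$. A narrow peak cannot supply
this enhancement through its height, since its logarithm is integrable.
\item[(2)] Since $1-r+r^2\ge\frac34$, we have $r_i\ge3M_i^2/4\mu^2$. With $n$ poles
below $\mu$, the geometric mean of $R$ is at least $(3M^2/4\mu^2)^{2n}$, whatever lies
above $\mu$. A measured damping thus gives a minimum number of lighter resonances.
\item[(3)] Let there be no cut, and let the poles lie at $M^2,2M^2,3M^2,\dots$ in all
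three channels, as for linear Regge trajectories. Because $\ln(1/r)$ decreases with the
mass, its sum over one channel is at most the corresponding integral,
$(\mu^2/M^2)\int_0^1dr/(1-r+r^2)=2\pi\mu^2/(3\sqrt3M^2)$. The geometric mean of $R$ is
then at least $\exp[-4\pi\mu^2/(\sqrt3M^2)]$, for every $\mu$.
\end{itemize}
Both results carry over to $W^\pm$.\footnote{Take equal couplings $g_0$ for $u$ and
$d$, and neglect quark mixing. Equation (\ref{born}) then gives $c=\sqrt2g_0/v$.
Assumption (b) now pairs each $W^+$ amplitude with a $W^-$ amplitude, so $R$ is to be
averaged over the two charges. It is bounded below by the geometric mean of four
squared amplitudes, which form two pairs $F,\ol{F}$. The proofs apply to each pair.
Equations (\ref{I}) and (\ref{II}) follow if every pole of either pair is counted.}

It remains to show that the bounds cannot be improved. Take $B_{L,R}=0$ and
\be
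F=\ol{F}=\prod_i\left(1-s_{k_i}/M_i^2\right)^{-1},
\label{ext}
\ee
with any finite set of bosons, and any finite set of fermion masses common to $s_2$
and $s_3$. Then $F_L=F_R$, and eq.~(\ref{avg}) is an equality. The function $F$
vanishes only where an invariant is infinite. On the curve (\ref{conic}) its zeros are
at $y=\pm1$, so eq.~(\ref{zeros}) is an equality for $y_0=1$. On the curve
(\ref{disc}) it is rational, with no zero in $|z|<1$, so Jensen's inequality is an
equality. Thus eq.~(\ref{I}) at full acceptance and eq.~(\ref{II}) are attained
together, for all $p$, $\Lambda$ and $A_1$.

For any set of boson masses, eq.~(\ref{ext}) is the amplitude of a renormalizable,
gauge-invariant theory. Take a real octet $J$ which is an electroweak singlet, and
octet doublets $\Phi_i$ \cite{MW} with masses $m_i$ and neutral components
$(S_i+i\eta_i)/\sqrt2$. Couple the $\Phi_i$ to the quarks, and add the terms
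$\kappa_iJH^\dagger\Phi_i+{\rm h.c.}$ With $H^0=(v+h+i\chi)/\sqrt2$, where $\chi$
represents the longitudinal $Z$, the relevant interactions are
\be
-{\cal L}=\sum_i\left\{\kappa_iJ^a\left[(v+h)S_i^a+\chi\eta_i^a\right]
+\lambda_i\,\ol{q}T^a(S_i^a+i\gamma_5\eta_i^a)q\right\}.
\ee
The lightest mass eigenstate is $J_0$. If its component along $J$ is $\beta$, its
component along $S_i$ is $-\beta v\kappa_i/M_i^2$, with $M_i^2=m_i^2-m^2$. Hence
$g_0=-\beta v\sum_i\lambda_i\kappa_i/M_i^2$. The reaction $\ol{q}q\to\chi J_0$ proceeds
by exchange of the $\eta_i$, and gives
\be
F=\sum_i\frac{\rho_i}{1-s_1/M_i^2},\qquad
\rho_i=-\frac{\beta v\lambda_i\kappa_i}{g_0M_i^2},\qquad \sum_i\rho_i=1 ,
\label{model}
\ee
in agreement with eq.~(\ref{soft}). The $\lambda_i$ are free. The $\rho_i$ can therefore
be any real numbers with unit sum, in particular the partial-fraction coefficients of
eq.~(\ref{ext}).

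The same theories show that $p_T=M/2$ is exactly where a bound in terms of the lowest
mass alone must end. Let $m=0$ and $M<M'<\mu$. Choose $N$ distinct masses between $M$
and $M'$, and take
\be
F=(1-s_1/\mu^2)^{N-1}\Big/\prod_{i=1}^N(1-s_1/M_i^2),
\ee
which has the form (\ref{model}). At $p_T\ge\mu/2$ we have $s_1\ge\mu^2$ in channel 1,
and $s_1\le-\mu^2/4$ in channels 2 and 3. On both ranges,
\be
\left|\frac{1-s_1/\mu^2}{1-s_1/M_i^2}\right|\le\frac{5M'^2}{4M'^2+\mu^2}<1 ,
\ee
and the one remaining factor is bounded independently of $N$. As $N$ grows, $R$ tends
to zero uniformly for $p_T\ge\mu/2$, in all three channels.

In conclusion, the excess of $Z^0(W^\pm)$ plus a scalar jet does not depend on a
pointlike vertex. Under the stated assumptions, and up to $p_T=M/2$, heavier states can
move it between angles and between the $\ol{p}-p$ and $\ell-p$ subprocesses, but cannot
lower its geometric mean. Beyond that point, resonances reduce the mean by at most a
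factor fixed by their masses.\footnote{We know of no earlier statement of
eqs.~(\ref{I}) and (\ref{II}), or of the threshold $M/2$. The tools are not new.
Inequalities of the Jensen--Szeg\H{o} type have long been applied to form factors
\cite{Meiman}, and the logarithm of the forward amplitude was used in
ref.~\cite{Vernov}. Dispersion relations on hyperbolas are developed in
ref.~\cite{HS}, and on crossing-symmetric curves in refs.~\cite{AK,SZ}.
Reference \cite{Calisto} recovers the poles and zeros of a tree amplitude from its
low-energy expansion. Here only the leading coefficient is taken as known, and cross
sections at wide angle are bounded.} We make no claim that $J_0$ exists, and nothing
above relies on the data which motivated ref.~\cite{BK}. A comparison with experiment
would require the QCD corrections and the terms of order $m_Z/p_T$, which we have not
calculated.

\end{document}
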